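# The complexity of throughput analysis for synchronous dataflow graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronous dataflow (SDF) graphs, also known as timed weighted event graphs, are networks of actors that exchange a fixed number of tokens per firing. The known exact algorithms for their throughput and their liveness take exponential time, and the complexity of both problems has been open. We determine it. First, we describe the execution of an SDF graph by a one-counter system and derive upper bounds, including a randomized approximation scheme for the throughput. Second, we prove that liveness is coNP-complete. Third, we prove that deciding whether the throughput reaches a given value is PSPACE-complete. Both lower bounds hold for acyclic graphs with unit execution times and initially empty buffers of minimum size, even if all numbers are written in unary. For the PSPACE bound we adapt a method that Göller and Lohrey developed for model checking one-counter processes. It combines small-depth conversion from Chinese remainder representation to binary with the serializability of PSPACE. As a consequence, minimizing buffer space under a throughput constraint is PSPACE-complete as well.

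## 1 Introduction

Synchronous dataflow graphs, introduced by Lee and Messerschmitt [14], are a standard model for signal processing and streaming programs. They are a special case of the computation graphs of Karp and Miller [12], and in Petri net theory they appear as weighted T-systems or weighted event graphs [16, 22]. Two questions are basic to their analysis. Is the graph *live*, that is, can it run forever? If so, what is its *throughput*, the number of firings per time unit in the long run?

For *single-rate* graphs, where a firing moves one token on each adjacent channel, both questions can be answered in polynomial time. Liveness means that every cycle carries a token, and the throughput is given by a maximum cycle ratio [13, 19].

For general rates the situation is different. A graph can be expanded into an equivalent single-rate graph, but the expansion may be exponentially large. The later exact methods are based on state-space exploration [7], max-plus matrices [6] or $K$-periodic schedules [3], and they are also exponential in the worst case. Polynomial-time algorithms are known for a sufficient condition for liveness [16], and for the best strictly periodic schedule, which gives a lower bound on the throughput [1]. Whether liveness or the exact throughput can be determined in polynomial time has remained open, see [1, 3, 16]. To our knowledge, no hardness result was known for either problem. NP-hardness is known for problems in which buffer sizes or initial tokens have to be *chosen* [2, 17].

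In this paper we prove that the throughput problem is PSPACE-complete (Theorem 9) and that liveness is coNP-complete (Theorem 5). Hence, unless NP = PSPACE, there are no polynomial-time checkable certificates of polynomial size for the claim that a graph meets a throughput constraint. In particular, no compact format for schedules can serve as such a certificate in general.

The PSPACE lower bound rests on the method of Göller and Lohrey [9]. They showed that a finite control can perform a PSPACE computation while stepping once through the values of a counter of which it sees only residues modulo small primes. Their proof has two ingredients:

- logarithmic-depth circuits that convert Chinese remainder representation into binary representation [5], and
- the serializability of PSPACE [10].

The obstacle to applying this method is that an SDF graph has no tests and makes no choices. Its execution is deterministic and monotone. We therefore simulate the finite control not by the execution but by its *critical path*. Along a chain of dependencies, the firing index behaves like a counter, and a change of rate rounds this counter. We arrange that rounding is costless for exactly one residue class. A dependency path is then slow enough to violate the throughput constraint only if it passes exponentially many residue tests in a row.

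We obtain two further results:

- Buffer sizing under a throughput constraint is PSPACE-complete, already for acyclic graphs (Theorem 10).
- The throughput of a live graph can be approximated up to a factor $1\pm\varepsilon$ by a randomized algorithm whose running time is polynomial in $1/\varepsilon$ and in the magnitude of the normalized data (Theorem 3). This magnitude is polynomial for our PSPACE-hard instances.

| Problem | Single-rate | General rates |
|---|---|---|
| Liveness | in P | coNP-complete (\*) |
| Throughput | in P | PSPACE-complete (\*) |
| Buffer sizing for a given throughput | in NP | PSPACE-complete (\*) |

*Table 1. Results of this paper carry a (\*). The lower bounds hold for unary input.*

The method of [9] has also been applied to parametric timed automata [8]. PSPACE-hardness is known for other recurrent scheduling problems, including periodic versions of NP-hard problems [18], recurrent DAG tasks [4] and pinwheel scheduling [23]. In the last two, jobs compete for processors and a schedule has to be found. In an SDF graph there is no such competition, and the best schedule is known in advance.

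Sections 2 and 3 fix notation and define the problems. Section 4 contains the upper bounds. Section 5 introduces the rounding gadget and treats liveness. Section 6 states the two results from complexity theory, which Section 7 uses for the main theorem. Buffer sizing is the subject of Section 8.

## 2 Preliminaries

We write $[i,j]$ for the set of integers $k$ with $i\le k\le j$, and $[i,j)$ for $[i,j-1]$. The $i$-th prime is $p_i$; it is bounded by a polynomial in $i$. Graphs may have loops and parallel edges. A directed graph is *connected* if its underlying undirected graph is connected. NFA stands for nondeterministic finite automaton. Reductions are polynomial-time many-one reductions, and numbers are written in binary unless stated otherwise.

## 3 Synchronous dataflow graphs and their throughput

An *SDF graph* $G$ is a finite directed graph with at least two vertices. Its vertices, collected in the set $A$, are called *actors*, and its edges are called *channels*. Every actor $a$ has an integer *execution time* $\tau(a)\ge1$. Every channel $c$ has an integer *production rate* $\alpha_c\ge1$, an integer *consumption rate* $\beta_c\ge1$, and $d_c\ge0$ *initial tokens*.

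A *firing* of $a$ removes $\beta_c$ tokens from each incoming channel $c$. After $\tau(a)$ time units it ends and adds $\alpha_c$ tokens to each outgoing channel $c$. We consider the *self-timed execution*, in which every firing starts as soon as its tokens are available. Firings of the same actor may overlap. This can be forbidden by a *sequencing loop*, which is a loop with both rates 1 and one initial token.

The graph is *live* if every actor fires infinitely often. In that case the *throughput* $\mathrm{thr}(a)$ is the limit of $n/t_n$, where $t_n$ is the time at which the $n$-th firing of $a$ ends. If the graph is not live, we put $\mathrm{thr}(a)=0$.

The graph is *consistent* if there are positive integers $Z_a$ such that
$$Z_a/\alpha_c=Z_b/\beta_c\qquad\text{for every channel } c \text{ from } a \text{ to } b.$$
This is the normalized form [16] of the usual balance equations [14]. For a connected graph the least solution can be computed in polynomial time by propagating ratios along a spanning tree. We fix this solution and put
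$$N=\mathrm{lcm}\{Z_a\mid a\in A\},\qquad D_c=d_c\,Z_a/\alpha_c\quad(c\text{ from }a\text{ to }b).$$

As usual, the two decision problems are posed for consistent, strongly connected graphs. LIVENESS asks whether such a graph is live. THROUGHPUT is the following problem.

INPUT: A consistent, strongly connected SDF graph, an actor $a$, and a rational $\theta>0$.

QUESTION: Is $\mathrm{thr}(a)\ge\theta$?

Finite memory is modelled in the standard way [21]. To give a channel $c$ from $a$ to $b$ the *capacity* $k\ge d_c$, one adds a channel from $b$ to $a$ with production rate $\beta_c$, consumption rate $\alpha_c$ and $k-d_c$ initial tokens. Its tokens represent free space. We call the pair of channels a *buffer from $a$ to $b$*. This operation preserves consistency and the numbers $Z_a$.

Our lower bounds use graphs of a special form. Take a connected, consistent, acyclic SDF graph without initial tokens, in which all execution times are 1 and every channel has at least one rate equal to 1. Give each channel $c$ the capacity $\max(\alpha_c,\beta_c)$. We call the resulting strongly connected graph *tight*. All our lower bounds hold both with and without sequencing loops added to the actors.

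## 4 SDF graphs: Periodic behaviour and upper bounds

Throughout this section $G$ is consistent and strongly connected. Constants hidden in $O(1)$ may depend on $G$.

We denote the $n$-th firing of $b$ by $(b,x)$, where $x=nZ_b$ is its *position*. On a channel $c$ from $a$ to $b$, this firing needs the tokens of the first $\lceil(n\beta_c-d_c)/\alpha_c\rceil$ firings of $a$. The last of these has position
$$\varphi_c(x)=Z_a\left\lceil\frac{x-D_c}{Z_a}\right\rceil .$$

The *dependency graph* of $G$ has the nodes $(a,x)$ with $a\in A$ and $x\in Z_a\mathbb Z$. For each channel $c$ from $a$ to $b$ it has the arcs $(b,x)\to(a,\varphi_c(x))$. Thus arcs run against the direction of the channels. The dependency graph is the transition system of a one-counter machine that subtracts constants and rounds up. We will use four immediate properties.

- **Monotonicity.** If $x\le y$, then $\varphi_c(x)\le\varphi_c(y)$.
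- **Periodicity.** $\varphi_c(x+N)=\varphi_c(x)+N$.
- **Step size.** $x-D_c\le\varphi_c(x)<x+Z_a$.
- **Ceiling.** If $x\le kN$ for an integer $k$, then $\varphi_c(x)\le kN$.

For a path $\gamma=(a_0,x_0)\to\cdots\to(a_l,x_l)$ we define its *duration* and its *descent* by
$$\mathrm{dur}(\gamma)=\tau(a_0)+\dots+\tau(a_{l-1}),\qquad \mathrm{des}(\gamma)=x_0-x_l .$$
The path is a *circuit* if $l\ge1$, $a_l=a_0$ and $x_l\equiv x_0\pmod N$. By the ceiling property, circuits have non-negative descent. A circuit is *simple* if no proper subpath is a circuit. A simple circuit has at most $|A|N$ arcs.

By periodicity, we can cut a circuit out of a path and shift the rest of the path accordingly. In this way every path decomposes into simple circuits and a remainder with fewer than $|A|N$ arcs. For a circuit the remainder is empty. Duration and descent are additive under this decomposition.

Let $f(b,x)$ be the end time of the firing $(b,x)$, and let $f(b,x)=0$ for $x\le0$. For $x>0$ we have
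$$f(b,x)=\tau(b)+\max\{f(a,y)\mid (b,x)\to(a,y)\}.$$
Hence a firing takes place if and only if no infinite path of positive positions starts in it. In that case $f(b,x)$ is the largest duration of a path that starts in $(b,x)$ and stops at its first non-positive position.

The next lemma is Reiter's cycle ratio theorem [19], applied to the single-rate expansion. We include a proof in our notation.

**Lemma 1.**

1. *The following are equivalent:*
   - *(a) $G$ is not live.*
   - *(b) Some circuit has descent $0$.*
   - *(c) Some non-empty path leads from a node $(a,x)$ to a node $(a,y)$ with $y\ge x$.*
   - *(d) There is such a path with at most $|A|$ arcs.*
2. *Let $G$ be live and let $\nu$ be the maximum of $\mathrm{dur}(\gamma)/\mathrm{des}(\gamma)$ over all simple circuits. Then every path $\gamma$ satisfies $\mathrm{dur}(\gamma)\le\nu\,\mathrm{des}(\gamma)+O(1)$, and $\mathrm{thr}(a)=1/(\nu Z_a)$.*
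3. *For $\theta>0$ we have $\mathrm{thr}(a)\ge\theta$ if and only if every circuit $\gamma$ satisfies $\mathrm{des}(\gamma)\ge\theta Z_a\,\mathrm{dur}(\gamma)$. It suffices to check simple circuits.*

*Proof.* (1) If $G$ is not live, there is an infinite path of positive positions. These positions are bounded above by the ceiling property, so a node repeats. This gives (b), and (b) implies (c).

For (d), take a shortest path as in (c). Suppose it has $l>|A|$ arcs. Then $a_i=a_j$ for some $i<j<l$, and $x_j<x_i$ by minimality. Omit the channels used between $i$ and $j$. By monotonicity the shorter path ends at a position of at least $x_l$, a contradiction.

Finally assume (d), and repeat the channels of the path forever. By monotonicity the positions stay bounded below. After a shift by a multiple of $N$ they are all positive, which gives (a).

(2) Up to shifts there are finitely many simple circuits, and by (1) they have positive descent. The inequality follows from the decomposition above. It implies $f(a,x)\le\nu x+O(1)$.

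Conversely, start in $(a,x)$ and follow a fixed sequence of channels to the first actor of an optimal circuit $\gamma$. Then repeat the channels of $\gamma$. By monotonicity and periodicity, the positions during the first $k$ rounds are at least $x-k\,\mathrm{des}(\gamma)-O(1)$. Hence $f(a,x)\ge\nu x-O(1)$. The formula for the throughput follows with $x=nZ_a$.

(3) For live graphs this follows from (2) and the decomposition. For other graphs both sides are false by (1), again using the decomposition. ∎

**Theorem 2.** *LIVENESS is in coNP, and THROUGHPUT is in PSPACE.*

*Proof.* A path as in Lemma 1(1d) can be shifted so that it starts at a position in $[1,N]$. It is then a witness of polynomial size for non-liveness.

To verify $\mathrm{thr}(a)<\theta$, guess arc by arc a circuit with at most $|A|N$ arcs that violates the inequality of Lemma 1(3). Only the first node, the current node, the length and the duration have to be stored, and each takes polynomially many bits. The claim follows from Savitch's theorem. ∎

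We now turn to approximation. The *magnitude* of $G$ is
$$K=\sum_a\big(Z_a+\tau(a)\big)+\sum_c\lceil D_c\rceil .$$
Note that $N$ can be superpolynomial in $K$. The following proof is a randomized form of the shifting technique [11], which was used for periodically specified problems in [15].

**Theorem 3.** *There is a randomized algorithm that, given a live graph $G$, an actor $a$ and $0<\varepsilon\le1$, outputs with probability at least $3/4$ a number between $(1-\varepsilon)\,\mathrm{thr}(a)$ and $(1+\varepsilon)\,\mathrm{thr}(a)$. Its running time is polynomial in the size of $G$, in $K$ and in $1/\varepsilon$.*

*Proof.* By Lemma 1(1), a path that returns to an actor does so at a lower position. Omitting such a detour cannot lower the final position. A path without repeated actors rises by less than $\sum_aZ_a$. Hence every path rises by less than $K$.

Let $W=\lceil4K/\varepsilon\rceil$. For an integer $x$, consider the paths whose positions all lie in the window $[x,x+W)$. Let $g(x)$ be the largest sum of the execution times of all nodes on such a path. The dependency graph is acyclic, so $0\le g(x)\le KW$, and $g(x)$ can be computed in polynomial time. The function $g$ has period $N$. Let $\bar g$ be its average.

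*Claim:* $\nu(W-K)\le\bar g\le\nu(W+K)$.

For the upper bound, let $x_j=x-j(W+K)$ and take an optimal path in each of the windows $[x_j,x_j+W)$ for $j\in[1,k]$. From the last actor of the $j$-th path, a non-empty sequence of distinct channels leads to the first actor of the next path. This lowers the position by at most $K$, so we arrive above the start of the next path. By monotonicity we can follow the channels of that path while staying at least as high as it does. In total we obtain a path of duration at least $\sum_jg(x_j)-O(1)$ and of descent at most $k(W+K)+O(1)$. Lemma 1(2) gives
$$\sum_{j=1}^k g(x_j)\le\nu k(W+K)+O(1).$$
Average over $x\in[1,N]$, divide by $k$, and let $k$ tend to infinity.

For the lower bound, let $x_j=x-j(W-K)$. Consider an infinite path that starts above $x$ and repeats an optimal circuit. Its $j$-th segment begins with its first node below $x_{j-1}$ and ends just before its first node below $x_j$. Since paths rise by less than $K$, this segment lies in $[x_j,x_j+W)$. The first $k$ segments together have duration at least $\nu k(W-K)-O(1)$, so this is a lower bound on $\sum_{j=1}^kg(x_j)$. Averaging as before proves the claim.

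Thus $\bar g/W$ differs from $\nu$ by at most $\varepsilon\nu/4$. Moreover $\nu\ge1/K$, because one round through a simple cycle of $G$ has duration at least 1 and descent at most $K$.

Now evaluate $g(x)/W\in[0,K]$ at $O(K^4/\varepsilon^2)$ independent uniform points $x\in[1,N]$. By Chebyshev's inequality, with probability at least $9/10$ the mean $\tilde\nu$ differs from $\bar g/W$ by at most $\varepsilon/(4K)\le\varepsilon\nu/4$. We output $1/(\tilde\nu Z_a)$. The uniform points can be drawn by rejection sampling, with a total failure probability below $1/10$. ∎

## 5 Liveness is hard for coNP

We first construct the gadget that is shared by all our lower bounds.

A *periodic graph* is a finite directed graph $P=(V,E)$ in which each edge $e$ has a *modulus* $q_e\ge2$ and a *residue* $r_e\in[0,q_e)$, both written in unary. The edge is *open at time* $t\in\mathbb Z$ if $t\equiv r_e\pmod{q_e}$.

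We will replace each edge by a chain of actors with execution time 1. Consecutive actors are joined by *links*. A link from $b$ to the next actor $a$ has one of two types.

- A *push link* requires $Z_a=Z_b=1$. It is a buffer from $b$ to $a$ with both rates 1 and capacity 1.
- A *pull link* is a buffer from $a$ to $b$ with production rate $Z_a$, consumption rate $Z_b$ and capacity $\max(Z_a,Z_b)$.

All buffers are initially empty. For all their channels we have $D_c=d_c$.

Each link gives rise to *forward* arcs from nodes of $b$ to nodes of $a$, and to *backward* arcs from nodes of $a$ to nodes of $b$. The definition of $\varphi_c$ yields the following descents. The last column lists the least descent $\mu$ of a forward arc.

| Link | $(Z_b,Z_a)$ | Forward descent | Backward descent | $\mu$ |
|---|---|---|---|---|
| push | $(1,1)$ | $1$ | $0$ | $1$ |
| pull | $(1,1)$ | $0$ | $1$ | $0$ |
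| pull | $(1,q)$ | in $[1-q,0]$ | $q$ | $1-q$ |
| pull | $(q,1)$ | $0$ | in $[1,q]$ | $0$ |

A forward arc is *exact* if its descent equals $\mu$. In the third row this holds if and only if the arc starts at a position congruent to 1 modulo $q$. In the other rows it always holds. The table also shows:
$$\text{every backward arc has descent at least }1-\mu.\tag{1}$$

Let $e$ be an edge from $u$ to $v$ with modulus $q$, and let $\delta\in\{0,1\}$. Choose $\rho\in[1,q]$ with $\rho\equiv-r_e\pmod q$. A *$\delta$-chain* for $e$ leads from $u$ to $v$ through fresh actors. It consists of the following links, in this order:

1. $\rho-1$ push links;
2. two pull links, with an actor $\sigma_e$ between them;
3. $q-\rho+\delta$ push links;
4. any number of further pull links.

We put $Z_{\sigma_e}=q$, and $Z_a=1$ for all other actors $a$, including $u$ and $v$.

**Lemma 4.**

1. *The values $\mu$ of the links of a $\delta$-chain sum to $\delta$.*
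2. *Consider the path that starts in $(u,x)$ and runs forward through a $\delta$-chain for $e$. All its arcs are exact if and only if $e$ is open at time $-x$. In this case it ends in $(v,x-\delta)$.*
3. *Replacing every edge of a connected periodic graph by a $\delta$-chain yields a tight SDF graph.*

*Proof.* (1) The sum is $(\rho-1)+(1-q)+(q-\rho+\delta)=\delta$.

(2) Only the arc into $\sigma_e$ can fail to be exact. It starts at position $x-\rho+1$. So it is exact if and only if $x\equiv\rho\pmod q$, that is, if and only if $-x\equiv r_e\pmod q$. The final position follows from (1).

(3) Rates and capacities have the required form, and the numbers $Z_a$ witness consistency. Inner actors of a chain are incident with exactly two buffers. A directed cycle of buffers would therefore have to run through an entire chain. But every chain contains a pull link and $q-1+\delta\ge1$ push links, and these point in opposite directions. ∎

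The next proof encodes truth assignments by residues, as in Stockmeyer and Meyer [20].

**Theorem 5.** *LIVENESS is coNP-complete. It is coNP-hard for tight graphs with all numbers in unary.*

*Proof.* Membership is Theorem 2. For hardness, take a formula in 3-CNF with variables $y_1,\dots,y_m$ and $k\ge1$ clauses. Define a periodic graph with vertices $v_1,\dots,v_k$, and let $v_{k+1}=v_1$. For each literal of the $j$-th clause add an edge from $v_j$ to $v_{j+1}$. For the literal $y_i$ it has modulus $p_i$ and residue 1. For $\neg y_i$ it has modulus $p_i$ and residue 0.

By the Chinese remainder theorem, the formula is satisfiable if and only if there is a time $t$ at which every $v_j$ has an open outgoing edge.

Replace each edge by a shortest $0$-chain, and call the result $G$. By Lemma 4(1) there is a function $\chi$ on the actors that vanishes on all $v_j$ and satisfies $\chi(a)-\chi(b)=\mu$ for every link from $b$ to $a$. Define the *cost* of an arc as its descent, plus $\chi$ of its first actor, minus $\chi$ of its second actor. The costs along a circuit sum to its descent.

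Exact arcs have cost 0, and other forward arcs have positive cost. Backward arcs have positive cost by (1), and so do the arcs of sequencing loops.

Hence a circuit has descent 0 if and only if it consists of exact arcs. By Lemma 4(2), such a circuit visits all $v_j$ at one position $x$ and uses only chains of edges that are open at time $-x$. Conversely, a time $t$ as above yields such a circuit at position $-t$. By Lemma 1(1), $G$ is live if and only if the formula is unsatisfiable. ∎

In particular, the liveness assumption in Theorem 3 cannot be dropped unless NP ⊆ BPP.

## 6 Tools from complexity theory

We state two known results, in the form in which they are used in [9].

### 6.1 Circuits for Chinese remainder representation

Let $\Pi_m=p_1\cdots p_m$. For an integer $M$, let $\mathrm{CRR}_m(M)$ be the assignment to the Boolean variables $X_{i,r}$, with $i\in[1,m]$ and $r\in[0,p_i)$, that makes $X_{i,r}$ true if and only if $M\equiv r\pmod{p_i}$. It depends only on $M$ modulo $\Pi_m$.

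**Theorem 6** (Chiu, Davida and Litow [5, Thm. 3.3]). *There is a logspace-uniform family $(B_m)_{m\ge1}$ of Boolean circuits of fan-in two, polynomial size and depth $O(\log m)$ with the following property. For $0\le M<\Pi_m$, the circuit $B_m$ maps $\mathrm{CRR}_m(M)$ to the $m$ least significant bits of $M$.*

### 6.2 Serializability

The second result says that a finite automaton can decide a PSPACE language by reading an exponentially long word whose letters are easy to compute. The uniform version below is proved in the appendix of [9].

**Theorem 7** (Hertrampf, Lautemann, Schwentick, Vollmer and Wagner [10]). *For every language $L\subseteq\{0,1\}^*$ in PSPACE there are an NFA $\mathcal A$ over $\{0,1\}$, a polynomial $m(n)$ and a logspace-uniform $\mathrm{AC}^0$ family $(C_n)$ with the following property. The circuit $C_n$ has $n+m(n)$ inputs and one output. A word $w$ of length $n$ belongs to $L$ if and only if $\mathcal A$ accepts the sequence of the bits $C_n(w,y)$, where $y$ runs through $\{0,1\}^{m(n)}$ in lexicographic order.*

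## 7 Throughput is hard for PSPACE

A *journey* in a periodic graph, starting at time $t$, is a non-empty walk $e_0e_1\cdots e_{l-1}$ such that $e_j$ is open at time $t+j$ for every $j$. Waiting at a vertex is not allowed.

The following proposition is a variant of the construction that Göller and Lohrey use for the data complexity of CTL [9, Section 7]. We need two features that their construction does not have: every step advances the counter, and an accepting computation closes up to a cycle.

**Proposition 8.** *Let $L$ be in PSPACE. From a word $w$ one can compute in polynomial time a connected periodic graph $P$ and a vertex $s$ such that:*

1. *If $w\in L$, there is a journey from $s$ to $s$ whose length is divisible by all moduli of $P$.*
2. *If $w\notin L$, there is no journey from $s$ to $s$, whatever the starting time.*

*Proof.* Take $\mathcal A$, $m=m(|w|)$ and $C_{|w|}$ from Theorem 7. We may assume that every state of $\mathcal A$ is reachable from its initial state $s_0$. We may also assume $m\ge3$, since otherwise the reduction can decide $w\in L$ itself. Put $\Pi=\Pi_m$, so that $\Pi\ge2^m+3$.

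*Step 1: A formula for the letters.* Fix the first inputs of $C_{|w|}$ to $w$, and replace gates of large fan-in by balanced binary trees. Feed the outputs of the circuit $B_m$ from Theorem 6 into the remaining inputs, most significant bit first. The resulting circuit has fan-in two and logarithmic depth, so it unfolds into a formula $F$ of polynomial size.

Write $H(M)$ for the value of a formula $H$ under $\mathrm{CRR}_m(M)$. Then
$$w\in L\iff \mathcal A\text{ accepts }F(0)\,F(1)\cdots F(2^m-1).\tag{2}$$
For an integer $k$ let $I_k=\bigwedge_{i=1}^mX_{i,\,k\bmod p_i}$. Thus $I_k(M)$ is true if and only if $M\equiv k\pmod\Pi$.

*Step 2: A graph labelled by formulas.* Its vertices are the states of $\mathcal A$ and two new vertices $s$ and $z$. It has the following edges:

- an edge from $s$ to $s_0$, labelled $I_{-1}$;
- for each transition of $\mathcal A$ that reads 1, the same edge labelled $F\wedge\neg I_{2^m}$;
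- for each transition of $\mathcal A$ that reads 0, the same edge labelled $\neg F\wedge\neg I_{2^m}$;
- an edge from each final state to $z$, labelled $I_{2^m}$;
- a loop at $z$ and an edge from $z$ to $s$, both labelled with the tautology $X_{1,0}\vee X_{1,1}$.

This graph is connected. Consider walks that take one edge per round, where an edge labelled $H$ may be taken in round $M$ only if $H(M)$ is true.

Suppose such a walk leads from $s$ back to $s$. It leaves $s$ in a round congruent to $-1$ modulo $\Pi$, and we may assume that this is round $-1$. It cannot leave the states of $\mathcal A$ before round $2^m$, and in that round it cannot follow a transition of $\mathcal A$. So in rounds $0,\dots,2^m-1$ it follows a run of $\mathcal A$ on the word in (2), and this run ends in a final state. Hence $w\in L$.

Conversely, let $w\in L$. Leave $s$ in round $-1$, follow an accepting run, and move to $z$ in round $2^m$. Then loop at $z$, and return to $s$ in round $\Pi-2$. This walk has exactly $\Pi$ edges.

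*Step 3: From formulas to periodic edges.* In every label, push the negations to the variables and replace $\neg X_{i,r}$ by $\bigvee_{r'\ne r}X_{i,r'}$. Then turn each label into an acyclic network with one source and one sink, in which all paths from source to sink have the same length:

- A variable becomes a single edge marked with this variable.
- A conjunction becomes a series composition.
- For a disjunction, extend the shorter network by unmarked edges and then compose the two networks in parallel.

An assignment satisfies the label if and only if some path from source to sink has only true marks. Extend all networks by unmarked edges to a common length $\ell\ge2$. Their sizes are polynomial.

Consider an edge that starts at distance $j\in[0,\ell)$ from the source of its network. If it is marked $X_{i,r}$, give it the modulus $\ell p_i$ and the residue $\ell r+j$. If it is unmarked, give it the modulus $\ell$ and the residue $j$. A journey can now cross the network for $H$, starting at time $t$, if and only if $t=\ell M$ for an integer $M$ such that $H(M)$ is true.

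Let $P$ be obtained by substituting these networks for the edges of Step 2. The journeys from $s$ to $s$ correspond to the walks considered there. The closed walk with $\Pi$ edges becomes a journey of length $\ell\Pi$, and all moduli divide $\ell\Pi$. ∎

We can now prove the main result.

**Theorem 9.** *THROUGHPUT is PSPACE-complete. It is PSPACE-hard for live tight graphs and thresholds $\theta=1/T$, with $T$ and all numbers of the graph in unary.*

*Proof.* Membership is Theorem 2. For hardness, let $L$ be in PSPACE, let $w$ be a word, and take $P=(V,E)$ and $s$ from Proposition 8.

*Step 1: The SDF graph.* Put $T=2+\max_eq_e$, so that $T\ge4$. A shortest $1$-chain for $e$ has $q_e+2\le T$ links. Replace every edge of $P$ by a $1$-chain with exactly $T$ links. If the edge enters $s$, append one more pull link to its chain. This link joins two actors with $Z=1$. We call it a *bonus link*, and we call its forward arcs *bonus arcs*.

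By Lemma 4(3), the resulting graph $G$ is tight. It can be computed in polynomial time with all numbers in unary. Its number $N$ is the least common multiple of the moduli of $P$. We will show that
$$w\notin L\iff\mathrm{thr}(s)\ge1/T.\tag{3}$$
Since PSPACE is closed under complement, this proves hardness.

*Step 2: Slack.* All execution times are 1, so the duration of a path is its number of arcs. Define the *slack* of a circuit $\gamma$ as
$$T\cdot\mathrm{des}(\gamma)-\mathrm{dur}(\gamma).$$
As $Z_s=1$, Lemma 1(3) says that $\mathrm{thr}(s)\ge1/T$ if and only if no circuit has negative slack.

By Lemma 4(1), the numbers $T\mu-1$ sum to 0 over the first $T$ links of each chain. Hence there is a function $\psi$ on the actors such that:

- $\psi$ vanishes on $V$ and on both ends of each bonus link;
- $\psi(a)-\psi(b)=T\mu-1$ for every other link from $b$ to $a$.

Define the *cost* of an arc from $(b,x)$ to $(a,y)$ as
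$$T(x-y)-1+\psi(b)-\psi(a).$$
The costs along a circuit sum to its slack. They take the following values.

| Arc | Cost |
|---|---|
| bonus arc | $-1$ |
| exact arc that is not a bonus arc | $0$ |
| forward arc that is not exact | at least $T$ |
| backward arc of a bonus link | $T-1$ |
| any other backward arc | at least $T(1-\mu)-1+(T\mu-1)=T-2$, by (1) |
| arc of a sequencing loop at $a$ | $TZ_a-1$ |

Thus bonus arcs cost $-1$, all other exact arcs cost 0, and every remaining arc costs at least 1.

*Step 3: $G$ is live.* A circuit with $l$ arcs and descent 0 would have slack $-l$, so all its arcs would be bonus arcs. This is impossible, because bonus arcs end at $s$ and none starts there. Now apply Lemma 1(1).

*Step 4: The case $w\in L$.* Take the journey from Proposition 8(1), and let $t$ be its starting time. Start in $(s,-t)$ and run forward through the chains of its edges. By Lemma 4(2) and induction, all arcs are exact, and after $j$ chains the position is $-(t+j)$.

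The length of the journey is divisible by $N$, so this path is a circuit. It contains a bonus arc and no arc of positive cost. Its slack is therefore negative, and $\mathrm{thr}(s)<1/T$.

*Step 5: The case $w\notin L$.* Suppose that some circuit has negative slack. Then it has more bonus arcs than arcs of positive cost. Repeat the circuit periodically. There must be two consecutive bonus arcs with only arcs of cost 0 between them.

The first of these bonus arcs ends in a node $(s,x)$. From there, up to and including the second bonus arc, the path uses only exact forward arcs. It therefore runs through a non-empty sequence of complete chains and ends at $s$. By Lemma 4(2), the corresponding edges of $P$ are open at the times $-x,-x+1,-x+2,\dots$ respectively. They form a journey from $s$ to $s$, which contradicts Proposition 8(2).

So no circuit has negative slack, and $\mathrm{thr}(s)\ge1/T$. This proves (3). ∎

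The graphs in this proof are live and have polynomial magnitude. By Theorem 3, the two cases of (3) cannot be separated by an inverse polynomial relative gap unless PSPACE = BPP. The rates in our construction grow polynomially with the input. We do not know the complexity of THROUGHPUT for rates bounded by a constant.

## 8 Buffer sizing under a throughput constraint

We finally consider the design problem BUFFER SIZING, which underlies the trade-off between memory and throughput studied in [21].

INPUT: A connected, consistent SDF graph, an actor $a$, a rational $\theta>0$, and an integer $B$.

QUESTION: Can the channels other than loops be given capacities of total size at most $B$ such that $\mathrm{thr}(a)\ge\theta$?

**Theorem 10.** *BUFFER SIZING is PSPACE-complete. It is PSPACE-hard for acyclic graphs without initial tokens, with unit execution times and with all numbers in unary.*

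*Proof.* For membership, guess the capacities, each of which is at most $B$, and apply Theorem 2.

For hardness, take a tight instance $(G,s,1/T)$ from Theorem 9. Let $G_0$ be the acyclic graph from which $G$ arises by assigning capacities, and put
$$B=\sum_{c\text{ channel of }G_0}\max(\alpha_c,\beta_c).$$
If a channel $c$ has a capacity below $\alpha_c$, then its source can never fire. If the capacity is below $\beta_c$, then its target can never fire. So the only assignment of total size at most $B$ that can give positive throughput is the one that yields $G$. Hence $(G_0,s,1/T,B)$ is a positive instance if and only if $\mathrm{thr}(s)\ge1/T$ in $G$. ∎
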